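\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{CLAMPED EIGENVALUES IN HIGH DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\textsf{We prove that the Faber--Krahn inequality is false for the eigenvalue problem
$$\Delta\bigl(|\Delta u|^{p-2}\Delta u\bigr)=\Lambda^p|u|^{p-2}u$$
with clamped boundary conditions, when the dimension $n$ is at least $100$ and $p>1$ is close to $1$. The first eigenfunctions of the ball are then non-radial and change sign. On the other hand, the inequality holds up to a factor that tends to $1$ as $n\to\infty$, uniformly in $p$.}
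\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\R^n$ and $1\le p<\infty$. The best constant in the second order Poincar\'e inequality is determined by the Rayleigh quotient
\begin{equation}\label{ray}
\Lambda_p(\Omega)=\inf_{\phi}\frac{\|\Delta\phi\|_{L^p(\Omega)}}{\|\phi\|_{L^p(\Omega)}},
\qquad \phi\in C_0^\infty(\Omega),\ \phi\not\equiv0 .
\end{equation}
For $p>1$ the infimum is attained in $W^{2,p}_0(\Omega)$. The minimizers, called \emph{first eigenfunctions}, solve
$$\Delta\bigl(|\Delta u|^{p-2}\Delta u\bigr)=\Lambda_p^p\,|u|^{p-2}u\quad\text{in }\Omega,\qquad u=|\nabla u|=0\quad\text{on }\partial\Omega .$$
Let $B$ be the unit ball. Our subject is the question whether
\begin{equation}\label{FK}
\Lambda_p(\Omega)\ge\Lambda_p(B)\qquad\text{whenever}\quad|\Omega|=|B| .
\end{equation}

For $p=2$ this is Rayleigh's conjecture for the clamped plate. Szeg\H o \cite{Sze50} proved it under the assumption that the eigenfunction has one sign. Building on \cite{Tal81}, Nadirashvili \cite{Nad95} settled the case $n=2$, and Ashbaugh and Benguria \cite{AB95} the cases $n=2,3$. The higher dimensions are treated in the recent preprints \cite{Sur26}, \cite{DSZ26} and \cite{Pre26}. For $p=\infty$ the inequality holds in every dimension, by Katzourakis and Parini \cite{KP17}. For $p=1$, Parini, Ruf and Tarsi \cite{PRT15} obtained \eqref{FK} and the positivity of the eigenfunction of the ball, but only in the plane. General exponents have lately been taken up by Leylekian \cite{Ley26} and by Bucur and Laugesen \cite{BL26}. With hinged instead of clamped boundary conditions, the inequality is true for all $n$ and $p$; see \cite{KP17}. We know of no counterexample to \eqref{FK} in the literature.

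We show that \emph{the inequality \eqref{FK} is false}. It fails
\begin{itemize}
\item for every $n\ge100$ and all $p>1$ close enough to $1$ (Theorem \ref{hundred});
\item for every $K>0$ in the whole range $1<p\le1+K/n$, provided that $n\ge n(K)$ (Theorem \ref{main}).
\end{itemize}
In these cases the ball is not even a local minimizer among smooth convex domains. Moreover, every first eigenfunction of the ball changes sign, none is radial, and the first eigenvalue is not simple.

The reason can be seen at $p=1$. Think of $u$ as the potential of the charge $-\Delta u$. A non-negative $u$ pays twice, for a source inside the ball and for an equal sink which brings it to rest at the boundary. Its quotient is at least $4n$. But the sinks belonging to a positive and a negative nodal domain can cancel each other. In high dimensions almost all of them can be cancelled, at almost no loss in the norm of $u$. We prove that
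$$\lim_{n\to\infty}\frac{\Lambda_p(B)}{n}=H(c):=2\Bigl(\frac c2\Bigr)^{\frac{c}{c-2}}\qquad\text{if}\quad n(p-1)\to c\in[0,\infty),$$
where $H(0)=2$ and $H(2)=2e$ (Theorem \ref{limit}). Thus $\Lambda_1(B)\sim2n$, half of what non-negative functions can achieve. The same construction has a positive consequence. There are numbers $\e_n\to0$ such that
$$\Lambda_p(\Omega)\ge(1-\e_n)\Lambda_p(B)\qquad\text{for all }1\le p<\infty\text{ and }|\Omega|=|B|$$
(Theorem \ref{asym}). For $p=2$ this is due to Ashbaugh and Laugesen \cite{AL96}.

A good test function in the ball does not by itself produce a better domain. For that step we prove a Hadamard formula for $1<p<2$. If the ball were optimal, the formula would force $\Delta u$ to be constant on the sphere, and this turns out to be incompatible with the low eigenvalue.

Several questions remain. The number $100$ is not sharp, and we do not know the first dimension in which \eqref{FK} fails. At the endpoint $p=1$ we prove that non-negative functions are not optimal in the ball (Remark \ref{pone}), but we do not decide whether the ball is the optimal domain.

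\section{Preliminaries and Notation}

Throughout, $n\ge3$, $S=\partial B$, and
$$q=\frac p{p-1},\qquad\kappa=\frac nq .$$
We write $x=r\theta$ with $\theta\in S$, and $\sigma$ is the uniform probability measure on $S$. The norms $\|\cdot\|_s$ refer to the measure
$$dm=\frac{dx}{|B|}=nr^{n-1}\,dr\,d\sigma .$$
Thus a radial function in $B$ satisfies
\begin{equation}\label{radnorm}
\|\psi\|_s\le n^{1/s}\sup_{0<r<1}r^{(n-1)/s}|\psi(r)| .
\end{equation}
We abbreviate $a\pw{s}=|a|^s\sign a$. For $1<s<\infty$ the three quantities
\begin{equation}\label{elem}
\bigl(a\pw{s-1}-b\pw{s-1}\bigr)(a-b),\qquad\bigl|a\pw{s/2}-b\pw{s/2}\bigr|^2,\qquad(|a|+|b|)^{s-2}|a-b|^2
\end{equation}
are comparable, with constants depending only on $s$. For $p>1$ and $u\in W_0^{2,p}(\Omega)$ we have $u\pw{p/2}\in W^{1,2}_0(\Omega)$ and
\begin{equation}\label{power}
\frac4{pq}\int\bigl|\nabla u\pw{p/2}\bigr|^2dm\le\|\Delta u\|_p\|u\|_p^{p-1}.
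\end{equation}
For smooth $u$, multiply $-\Delta u$ by $(u^2+\e)^{(p-2)/2}u$, integrate by parts and let $\e\to0$. The general case follows by density.

Let $G$ be the Green operator of $-\Delta$ in $B$, and let $g^*$ be the radially decreasing rearrangement of $|g|$. We use two forms of Talenti's comparison theorem; see \cite{Tal76} for the first and \cite{Tal81} for the second.

\begin{thm}[Talenti]\label{talenti}
\textup{(i)} If $|\Omega|=|B|$, $\phi\in W_0^{1,2}(\Omega)$ and $-\Delta\phi=g\in L^2(\Omega)$, then $\phi^*\le Gg^*$.

\textup{(ii)} If $0\le\phi\in C_0^\infty(B)$ and $g^\sharp$ is the radially decreasing function in $B$ that is equimeasurable with the signed function $-\Delta\phi$, then $\phi^*\le Gg^\sharp$.
\end{thm}

For $c\ge0$ put
$$w_c(r)=\int_r^1t^{1-c}\,dt,\qquad T_c(r)=r^cw_c(r).$$
By calculus,
\begin{equation}\label{H}
\sup_{0<r<1}T_c(r)=\frac1{H(c)} .
\end{equation}

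\begin{lemma}\label{green}
If $2\le s\le\infty$ and $\|g\|_s\le1$, then $(Gg)^*\le w_{n/s}/n$.
\end{lemma}

\begin{proof}
We have $Gg^*(r)=\frac1n\int_r^1t\,A(t)\,dt$, where $A(t)$ is the average of $g^*$ over the ball of radius $t$. H\"older's inequality gives $A(t)\le t^{-n/s}$. Now use Theorem \ref{talenti}(i).
\end{proof}

\begin{lemma}\label{laplace}
Consider a sequence along which $s\to\infty$, $n/s\to c<\infty$, $A\to L$ and $\gamma\to\gamma_0$, where $A,\gamma\ge0$ and the limits are finite. Then
$$\limsup\bigl\|(Aw_{n/s}-\gamma)^+\bigr\|_s\le\sup_{0<r<1}\bigl(L\,T_c(r)-\gamma_0r^c\bigr)^+ .$$
\end{lemma}

\begin{proof}
If $c=0$, the right-hand side equals $(L/2-\gamma_0)^+$, and we use $w_{n/s}\le1/(2-n/s)$. If $c>0$, then $r^{(n-1)/s}\to r^c$ and
$$r^{(n-1)/s}w_{n/s}(r)=\int_r^1\Bigl(\frac rt\Bigr)^{(n-1)/s}t^{1-1/s}\,dt\to T_c(r),$$
both uniformly in $(0,1)$. Since $n^{1/s}\to1$, the claim follows from \eqref{radnorm}.
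\end{proof}

\section{The Euler--Lagrange Equation}

In this section and the next, $n$ and $1<p<2$ are fixed, so that $q>2$. Let $\Lambda=\Lambda_p(B)$ and let $u$ be a first eigenfunction of the ball with $\|u\|_p=1$. Constants may depend on $n$, $p$ and $u$. Put
$$f=u\pw{p-1},\qquad v=(\Delta u/\Lambda)\pw{p-1}.$$
Then $\|f\|_q=\|v\|_q=1$ and $\Delta u=\Lambda v\pw{q-1}$. The Euler--Lagrange equation reads
\begin{equation}\label{EL}
\int_Bv\,\Delta\phi\,dm=\Lambda\int_Bf\phi\,dm,\qquad\phi\in W_0^{2,p}(B).
\end{equation}
Thus $\Delta v=\Lambda f$, but no boundary condition is prescribed for $v$. We must show that $v$ has boundary values and that they cannot jump between two opposite constants. We write $v_r(\theta)=v(r\theta)$, and $\nabla_S$, $\Delta_S$ for the gradient and the Laplacian in $\theta$.

\begin{lemma}[Tangential regularity]\label{tang}
We have $\Delta_Su\in W_0^{1,p}(B)$. The function $V=v\pw{q/2}$ satisfies $V_r\in W^{1,2}(S)$ for a.\,e. $r$, and
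$$D(r)=\int_S|\nabla_SV_r|^2\,d\sigma$$
is integrable over $(\frac12,1)$.
\end{lemma}

\begin{proof}
Let $R_t$ be the rotations generated by $L_{ij}=x_i\partial_j-x_j\partial_i$, and write $\delta_tg=g\circ R_t-g$. The function $u\circ R_t$ is also a first eigenfunction. Subtract the two equations \eqref{EL} and take $\phi=\delta_tu$:
$$\int_B\delta_tv\;\delta_t\bigl(v\pw{q-1}\bigr)\,dm=\int_B\delta_t\bigl(u\pw{p-1}\bigr)\,\delta_tu\,dm .$$
By \eqref{elem} and \eqref{power},
$$\|\delta_tV\|_2\le C\bigl\|\delta_t\bigl(u\pw{p/2}\bigr)\bigr\|_2\le C|t| .$$
Hence $L_{ij}V\in L^2(B)$, which is the assertion about $V$.

Since $V=(\Delta u/\Lambda)\pw{p/2}$, H\"older's inequality and \eqref{elem} give
$$\|\Delta\delta_tu\|_p\le C\|\delta_tV\|_2\,\|\Delta u\|_p^{1-p/2}\le C|t| .$$
By the Calder\'on--Zygmund inequality, $\delta_tu/t$ is bounded in $W_0^{2,p}(B)$. Therefore $L_{ij}u\in W_0^{2,p}(B)$ and $\Delta_Su=\sum_{i<j}L_{ij}^2u\in W_0^{1,p}(B)$.
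\end{proof}

Let $P_s$ denote the Poisson operator on $S$. It is a contraction in $L^q(S)$, and $h_{s\rho}=P_sh_\rho$ for every harmonic function $h$.

\begin{lemma}[Boundary values]\label{trace}
As $r\to1$, the functions $v_r$ converge in $L^q(S)$ to a function $v_1$, and
\begin{equation}\label{rep}
v_r=P_rv_1-\Lambda(Gf)_r .
\end{equation}
If $|v_1|$ is constant, then $v_1$ is constant.
\end{lemma}

\begin{proof}
The function $h=v+\Lambda Gf$ is harmonic. Since $Gf\in W_0^{1,q}(B)$, we have for $r\ge\frac12$
\begin{equation}\label{small}
\|h_r-v_r\|_{L^q(S)}\le C(1-r)^{1-1/q}\le C(1-r)^{1/q}.
\end{equation}

Let $(\theta,\theta')$ be uniformly distributed among the pairs in $S$ making the angle $\alpha$. Every point of the arc from $\theta$ to $\theta'$ is uniformly distributed in $S$. Using \eqref{elem} and integrating along the arc, we get
$$\E|v_\rho(\theta)-v_\rho(\theta')|^q\le C\,\E|V_\rho(\theta)-V_\rho(\theta')|^2\le C\alpha^2D(\rho).$$
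The kernel of $P_s$ gives mass at most $C(1-s)/t$ to the angles $\alpha>t$. Because $2/q<1$, the mean of $\alpha^{2/q}$ under this kernel is at most $C(1-s)^{2/q}$. By Minkowski's inequality,
\begin{equation}\label{poisson}
\|P_sv_\rho-v_\rho\|_{L^q(S)}\le C(1-s)^{2/q}D(\rho)^{1/q}.
\end{equation}

Since $D$ is integrable, we can choose $\rho_j\in(1-2^{-j},1-2^{-j-1})$ so that
\begin{equation}\label{radii}
2^{-j}D(\rho_j)\to0 .
\end{equation}
Apply \eqref{small} and \eqref{poisson} with $\rho=\rho_{j+1}$ and $s=\rho_j/\rho_{j+1}$. This yields $\|h_{\rho_j}-h_{\rho_{j+1}}\|_{L^q(S)}\le C2^{-j/q}$. Thus $h_{\rho_j}$ has a limit $v_1$ in $L^q(S)$, and
\begin{equation}\label{rate}
\int_S|v_{\rho_j}-v_1|^q\,d\sigma\le C2^{-j}.
\end{equation}
Letting $j\to\infty$ in $h_{r\rho_j}=P_rh_{\rho_j}$, we obtain $h_r=P_rv_1$. This is \eqref{rep}, and it implies that $v_r\to v_1$.

Suppose finally that $|v_1|=\gamma>0$. By \eqref{rate}, the set $E_j=\{|v_{\rho_j}|<\gamma/2\}$ has measure at most $C2^{-j}$. Let $Q_j$ be the function $V_{\rho_j}$ truncated at the levels $\pm(\gamma/2)^{q/2}$. By \eqref{radii},
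$$\int_S|\nabla_SQ_j|\,d\sigma\le\bigl(\sigma(E_j)D(\rho_j)\bigr)^{1/2}\to0 .$$
But $Q_j\to(\gamma/2)^{q/2}\sign v_1$ in $L^1(S)$. Hence $\sign v_1$ is constant.
\end{proof}

\section{Variation of the Domain}

For a smooth vector field $X$ and small $t$, let $\Phi_t(x)=x+tX(x)$ and $u_t=u\circ\Phi_t^{-1}$. This function belongs to $W_0^{2,p}(\Phi_t(B))$. For $p=2$ the next formula, and the optimality condition that comes from it, are classical; see \cite{Moh75} and \cite{Ley23}.

\begin{lemma}[Hadamard formula]\label{had}
If $X(\theta)=\varphi(\theta)\theta$ on $S$, where $\varphi\in C^\infty(S)$, then
\begin{equation}\label{hadamard}
\frac{d}{dt}\bigg|_{t=0}\log\frac{\|\Delta u_t\|_p}{\|u_t\|_p}=-\kappa\int_S|v_1|^q\varphi\,d\sigma .
\end{equation}
In particular, the choice $X(x)=x$ gives
\begin{equation}\label{poh}
\int_S|v_1|^q\,d\sigma=\frac2\kappa .
\end{equation}
\end{lemma}

\begin{proof}
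We have
$$(\Delta u_t)\circ\Phi_t=\Delta u-t\,(2DX:D^2u+\Delta X\cdot\nabla u)+O\bigl(t^2(|D^2u|+|\nabla u|)\bigr).$$
After a change of variables, the left-hand side of \eqref{hadamard} equals $I(X)/p$, where
$$I(X)=\int_B\Bigl[(|v|^q-|u|^p)\dive X-\frac p\Lambda\,v\,(2DX:D^2u+\Delta X\cdot\nabla u)\Bigr]dm .$$
If $X=0$ on $S$, then $\Phi_t(B)=B$, and $I(X)=0$ because $u$ is a minimizer. By linearity, $I(X)$ depends only on $\varphi$. We may therefore take
$$X=\chi(r)\varphi(\theta)\theta,\qquad\chi(r)=\eta\Bigl(\frac{1-r}\delta\Bigr),$$
where $\eta$ is smooth, $\eta=1$ near $0$ and $\eta=0$ on $[1,\infty)$. We shall let $\delta\to0$.

In the shell $A_\delta=\{1-\delta<r<1\}$,
\begin{gather*}
\dive X=\chi'\varphi+O(1),\qquad DX:D^2u=\chi'\varphi\,\partial_r^2u+O(|D^2u|),\\
\Delta X\cdot\nabla u=\chi''\varphi\,\partial_ru+O(|\nabla u|/\delta).
\end{gather*}
Every $g\in W_0^{1,p}(B)$ satisfies
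\begin{equation}\label{shell}
\int_{A_\delta}|g|^p\,dm\le C\delta^p\int_{A_\delta}|\nabla g|^p\,dm=o(\delta^p).
\end{equation}
Applied to $u$ and $\nabla u$, this shows that the term with $|u|^p$ and all the $O$-terms contribute $o(1)$ to $I(X)$.

By Lemma \ref{trace}, $(\Delta u)_r\to\ell:=\Lambda v_1\pw{q-1}$ in $L^p(S)$. Further,
$$\partial_r^2u=\Delta u-\frac{n-1}r\,\partial_ru-\frac1{r^2}\Delta_Su,$$
and \eqref{shell} applies to $\Delta_Su$ by Lemma \ref{tang}. Using also $\partial_ru=-\int_r^1\partial_r^2u$, we conclude that
$$\frac1\delta\int_{A_\delta}\Bigl(|v-v_1|^q+|\partial_r^2u-\ell|^p+\Bigl|\frac{\partial_ru+(1-r)\ell}\delta\Bigr|^p\Bigr)dm\to0 .$$
Since $|\chi'|\le C/\delta$ and $|\chi''|\le C/\delta^2$, H\"older's inequality allows us to replace $v$, $\partial_r^2u$ and $\partial_ru$ by $v_1$, $\ell$ and $-(1-r)\ell$. As $v_1\ell=\Lambda|v_1|^q$, we arrive at
$$I(X)=n\int_S|v_1|^q\varphi\,d\sigma\int_{1-\delta}^1\bigl[(1-2p)\chi'+p(1-r)\chi''\bigr]dr+o(1).$$
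The last integral equals $1-p$, and $n(p-1)/p=\kappa$.
\end{proof}

\begin{prop}\label{alt}
Let $1<p<2$. Suppose that $v_1$ is non-constant for every first eigenfunction of $B$. Then:
\begin{enumerate}
\item[\textup{(a)}] There are smooth uniformly convex domains $\Omega$, arbitrarily close to $B$ in $C^\infty$, with $|\Omega|=|B|$ and $\Lambda_p(\Omega)<\Lambda_p(B)$.
\item[\textup{(b)}] Every first eigenfunction of $B$ is non-radial and changes sign. The first eigenvalue of $B$ is not simple.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{trace}, $|v_1|$ is not constant. Hence there is $\varphi\in C^\infty(S)$ with $\int\varphi\,d\sigma=0$ and $\int|v_1|^q\varphi\,d\sigma>0$. The domains $\Omega_t=\{r<1+t\varphi(\theta)\}$ have volume $|B|+O(t^2)$. By Lemma \ref{had}, $\Lambda_p(\Omega_t)\le\Lambda-at$ for some $a>0$ and all small $t>0$. A dilation by a factor $1+O(t^2)$ proves (a).

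A radial eigenfunction has constant $v_1$, so there is none. If the eigenvalue were simple, then $u\circ R=\pm u$ for all $R\in SO(n)$. The sign would be $+$ by connectedness, and $u$ would be radial.

Suppose that $u\ge0$. Shrinking and mollifying $u$, we obtain a minimizing sequence of non-negative functions $\phi\in C_0^\infty(B)$. The function $g^\sharp$ in Theorem \ref{talenti}(ii) has mean zero. Therefore the radial function $Gg^\sharp$ belongs to $W_0^{2,p}(B)$, and its Rayleigh quotient is at most that of $\phi$. By compactness there is a radial minimizer, which we have excluded.
\end{proof}

\section{Passage to High Dimensions}

Our test functions will have many poles with alternating signs near the origin. Their contributions are nearly disjoint on small spheres and nearly cancel on large spheres. The change takes place abruptly, because of the following lemma. It expresses the phase transition of Derrida's random energy model \cite{Der81}; we include the short proof.

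\begin{lemma}\label{rem}
Let $g_1,g_2,\dots$ be independent standard Gaussian variables. For even $M$ put
$$F_M(\beta)=\E\Bigl|\frac1M\sum_{j=1}^M(-1)^je^{\beta g_j-\beta^2/2}\Bigr|,\qquad t_M=\sqrt{2\log M}.$$
Then $0\le F_M\le1$. As $M\to\infty$, $F_M(at_M)$ tends to $0$ if $0<a<1$ and to $1$ if $a>1$.
\end{lemma}

\begin{proof}
Write $t=t_M$, $\beta=at$ and $Y_j=e^{\beta g_j-\beta^2/2}$. We have $\E Y_j=1$. Under the probability measure $Y_j\,d\P$ the variable $g_j$ is shifted by $\beta$, and the others are unchanged.

Let $a<1$. The part $Y_j\mathbf 1_{\{g_j>t\}}$ has mean $\P(g_1>t-\beta)\to0$. The alternating average of the remaining parts has mean zero and variance at most
$$M^{-1}\E\bigl(Y_1^2\mathbf 1_{\{g_1\le t\}}\bigr)\le M^{-1}e^{\beta t-\beta^2/2}=M^{-(1-a)^2}\to0 .$$

Let $a>1$. Put $\xi=(-1)^j$ if $j$ is the only index with $g_j>t$, and $\xi=0$ if there is no such index or more than one. Then
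$$(-1)^j\,\E(Y_j\xi)\ge1-2\P(g_1\le t-\beta)-2M\,\P(g_1>t).$$
This tends to $1$, because $M\,\P(g_1>t)\le1/t$. Average over $j$ and use $|\xi|\le1$.
\end{proof}

\begin{thm}[The limit]\label{limit}
Let $n\to\infty$ along a sequence, and let $p=p(n)\in[1,\infty)$ satisfy $n/q\to c$ or $n/p\to c$, where $0\le c<\infty$. Then
$$\lim\frac{\Lambda_p(B)}n=\lim\,\inf_{|\Omega|=|B|}\frac{\Lambda_p(\Omega)}n=H(c).$$
\end{thm}

\begin{proof}
\emph{The lower bound.} By Theorem \ref{talenti}(i), $1/\Lambda_p(\Omega)$ is at most the norm of $G$ in $L^p(B)$. Since $G$ is symmetric, this is also its norm in $L^s(B)$, where $s=\max\{p,q\}$. Lemma \ref{green} gives $n/\Lambda_p(\Omega)\le\|w_{n/s}\|_s$. By Lemma \ref{laplace} and \eqref{H}, the upper limit of the right-hand side is at most $1/H(c)$.

\emph{The upper bound when $n/q\to c$.} Now $p\to1$ and $n(p-1)\to c$. Fix $0<\tau<1$, an even number $M$, and a function $0\le\chi\in C_0^\infty(0,1)$, $\chi\not\equiv0$, supported in $(r_1,1)$ with $r_1>0$. Let $b=\tau t_M$. For large $n$ the function
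\begin{equation}\label{test}
\phi(x)=\frac{\chi(r)}M\sum_{j=1}^M(-1)^j|x-a_j|^{2-n},\qquad a_j=\frac b{\sqrt n}\,e_j,
\end{equation}
belongs to $C_0^\infty(B)$. The constants below are independent of $n$. Write $|x-a_j|^{2-n}=r^{2-n}Y_{j,n}$, so that
$$Y_{j,n}(r,\theta)=\Bigl(1-\frac{2b\theta_j}{r\sqrt n}+\frac{b^2}{nr^2}\Bigr)^{-\frac{n-2}2},$$
and put
$$Z_n=\frac1M\sum_j(-1)^jY_{j,n},\qquad\overline Z_n=\frac1M\sum_jY_{j,n}.$$
For $r\ge r_1$ we have $Y_{j,n}\le e^{C\sqrt n}$, and $\int_SY_{j,n}\,d\sigma=1$ by Newton's theorem. Realize $\theta$ as $(g_1,\dots,g_n)/|(g_1,\dots,g_n)|$. Then $\sqrt n\,\theta_j\to g_j$ almost surely, so that $Y_{j,n}\to e^{\beta g_j-\beta^2/2}$ with $\beta=b/r$. All these variables have mean one, so the convergence holds in $L^1$ by Scheff\'e's lemma. Hence
\begin{equation}\label{conv}
1\ge\int_S|Z_n(r,\theta)|\,d\sigma\to F_M(b/r),\qquad r_1\le r\le1 .
\end{equation}

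On the support of $\chi$ the functions $|x-a_j|^{2-n}$ are harmonic, and
$$\partial_r|x-a_j|^{2-n}=\Bigl(-\frac nr+O(\sqrt n)\Bigr)|x-a_j|^{2-n}.$$
It follows that
$$\Delta\phi=r^{2-n}\Bigl(-\frac nr\,\chi'Z_n+O(\sqrt n)\,\overline Z_n\Bigr).$$
In particular $|\Delta\phi|\le e^{C\sqrt n}r^{-n}$, and so $|\Delta\phi|^{p-1}\le(1+o(1))r^{-c}$ uniformly. By \eqref{conv},
$$\int_B|\Delta\phi|^p\,dm\le n^2\Bigl(\int_0^1r^{-c}|\chi'(r)|F_M(b/r)\,dr+o(1)\Bigr).$$
The right-hand side exceeds $1$ for large $n$, so it also bounds $\|\Delta\phi\|_p$.

The function $r^{-\kappa}\mathbf 1_{\{r_1<r<1\}}$ has $L^q$ norm $(n\log(1/r_1))^{1/q}\to1$. H\"older's inequality and \eqref{conv} give
$$\|\phi\|_p\ge(1-o(1))\int_B|\phi|\,r^{-\kappa}\,dm=n\Bigl(\int_0^1r^{1-c}\chi(r)F_M(b/r)\,dr+o(1)\Bigr).$$
We divide, let $n\to\infty$, and then let $M\to\infty$. By Lemma \ref{rem}, $F_M(\tau t_M/r)$ tends to $1$ for $r<\tau$ and to $0$ for $r>\tau$. Thus
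$$\limsup\frac{\Lambda_p(B)}n\le\frac{\int_0^\tau r^{-c}|\chi'|\,dr}{\int_0^\tau r^{1-c}\chi\,dr},$$
provided that the denominator is positive. The descent of $\chi$ in $(\tau,1)$ no longer costs anything. Let $\chi$ increase from $0$ to $1$ in a shrinking neighbourhood of a point $r_0<\tau$ and remain equal to $1$ up to $\tau$. Then let $\tau\to1$. The bound becomes $1/T_c(r_0)$, and we use \eqref{H}.

\emph{The upper bound when $n/p\to c$.} Here radial functions suffice. Take
$$\phi(r)=\int_r^1\chi(t)t^{1-c}\,dt,\qquad\chi\in C_0^\infty(0,1),\quad0\le\chi\le1 .$$
Then $\Delta\phi=-n\chi r^{-c}+O(1)$, and \eqref{radnorm} gives $\|\Delta\phi\|_p\le n(1+o(1))$. Since $\phi$ is decreasing, $\|\phi\|_p\ge r_0^{n/p}\phi(r_0)\to r_0^c\phi(r_0)$ for every $r_0$. Letting $\chi$ increase to $1$, we again obtain the bound $1/T_c(r_0)$.
\end{proof}

\begin{thm}[Asymptotic Faber--Krahn inequality]\label{asym}
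There are numbers $\e_n\to0$ such that
$$\Lambda_p(\Omega)\ge(1-\e_n)\Lambda_p(B)$$
for all $1\le p<\infty$ and all bounded domains $\Omega\subset\R^n$ with $|\Omega|=|B|$.
\end{thm}

\begin{proof}
It is enough to consider sequences $p=p(n)$ along which $n/p$ and $n/q$ have limits in $[0,\infty]$. If one limit is finite, Theorem \ref{limit} applies. Otherwise $pq/n=p/n+q/n\to0$.

By the classical Faber--Krahn inequality and Hardy's inequality, the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$ is at least $(n-2)^2/4$. Thus \eqref{power} gives
$$\Lambda_p(\Omega)\ge\frac{(n-2)^2}{pq}.$$
In the ball take $\phi=r^{-k}\chi(r)$ with $k=n/p$ and a fixed non-zero $\chi\in C_0^\infty(\tau,1)$. Then
$$\Delta\phi=r^{-k}\Bigl(-\frac{k(\kappa-2)}{r^2}\chi+\frac{n-1-2k}r\chi'+\chi''\Bigr).$$
Since $r^{-kp}\,dm=n\,r^{-1}dr\,d\sigma$, we obtain
$$\Lambda_p(B)\le\frac{k\kappa}{\tau^2}+Cn=\frac{n^2}{pq}\bigl(\tau^{-2}+o(1)\bigr),$$
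where $C$ depends only on $\chi$. Let $\tau\to1$.
\end{proof}

\section{The Ball Is Not Optimal}

We now show that constant boundary values force a large eigenvalue. In the next lemma the dimension may either be fixed or tend to infinity.

\begin{lemma}\label{large}
Consider a sequence of pairs $(n,p)$, $1<p<2$, along which
$$q\to\infty,\qquad\kappa\to c<\infty,\qquad\frac{\Lambda_p(B)}n\to L<\infty .$$
Suppose that for each pair some first eigenfunction of $B$ has constant $v_1$. Then
\begin{equation}\label{crit}
\sup_{0<r<1}\bigl(L\,T_c(r)-r^c\bigr)\ge1 .
\end{equation}
In particular, $L\ge4$ if $c=0$.
\end{lemma}

\begin{proof}
Changing the sign of $u$ if necessary, we have $v_1=\gamma:=(2/\kappa)^{1/q}$ by \eqref{poh}. Choose $K\ge1$ with $\kappa\le K$. As $1/q\le\kappa\le K$, we have $\gamma\to1$. By \eqref{rep} and Lemma \ref{green},
\begin{equation}\label{vbound}
v=\gamma-\Lambda Gf,\qquad(\Lambda Gf)^*\le\frac\Lambda n\,w_\kappa .
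\end{equation}
Hence the negative part of $v$ satisfies
$$\|v^-\|_q\le\Bigl\|\Bigl(\frac\Lambda n\,w_\kappa-\gamma\Bigr)^+\Bigr\|_q .$$
In view of Lemma \ref{laplace}, it remains to prove that $\liminf\|v^-\|_q\ge1$.

Let $s=q+q/K$. Then $\kappa-(n-1)/s=\kappa/(K+1)+1/s\le3/2$, so that \eqref{radnorm} gives
$$\|w_\kappa\|_s\le n^{1/s}\int_0^1t^{1-\kappa+(n-1)/s}\,dt\le2n^{1/s}.$$
By \eqref{vbound}, $\|v\|_s\le C$ along the sequence. Apply Jensen's inequality with the probability measure $|v|^q\,dm$ and the convex function $y\mapsto y^{-K/q}$:
$$\int_B|v|^{q-1}\,dm\ge\Bigl(\int_B|v|^{s}\,dm\Bigr)^{-K/q}\ge C^{-(K+1)}.$$
The clamped boundary condition implies $\int_B\Delta u\,dm=0$, that is, $\int_Bv\pw{q-1}\,dm=0$. Thus $v^-$ carries exactly half of the last integral on the left, and
$$\|v^-\|_q\ge\|v^-\|_{q-1}\ge\bigl(\tfrac12C^{-(K+1)}\bigr)^{1/(q-1)}\to1 .\qedhere$$
\end{proof}

\begin{thm}[Failure of the Faber--Krahn inequality]\label{main}
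For every $K>0$ there is a number $n(K)$ such that the following holds when $n\ge n(K)$ and $1<p\le1+K/n$. There are smooth uniformly convex domains $\Omega\subset\R^n$, arbitrarily close to $B$, with
$$|\Omega|=|B|\qquad\text{and}\qquad\Lambda_p(\Omega)<\Lambda_p(B).$$
Every first eigenfunction of $B$ is non-radial and changes sign, and the first eigenvalue of $B$ is not simple.
\end{thm}

\begin{proof}
Suppose not. By Proposition \ref{alt} there is a sequence with $n\to\infty$ and $1<p\le1+K/n$ along which some first eigenfunction has constant $v_1$. Then $q\to\infty$, and we may assume that $\kappa\to c\le K$. By Theorem \ref{limit} and Lemma \ref{large}, inequality \eqref{crit} holds with $L=H(c)$.

If $c=0$, this says that $2\ge4$. If $c>0$, the function $H(c)T_c(r)-r^c$ extends continuously to $[0,1]$ and vanishes at $r=0$. For $r>0$ it is at most $1-r^c<1$, by \eqref{H}. Its maximum is therefore less than $1$, again a contradiction.
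\end{proof}

\section{An Example with Two Poles}

The previous proof gives no explicit dimension. To get one we use only two poles, for which the relevant integrals can be computed.

\begin{prop}\label{dipole}
If $n\ge100$, then $\Lambda_1(B)<4n$.
\end{prop}

\begin{proof}
Let $s_n$ be the area of $S$. The Green function of the ball is
$$G(x,a)=\frac{|x-a|^{2-n}-(1-2x\cdot a+|x|^2|a|^2)^{(2-n)/2}}{(n-2)s_n}.$$
Take $a=ze_1$ with $0<z<1$, and let $U=G(\cdot,a)-G(\cdot,-a)$, extended by zero. This function is odd in $x_1$. In the half ball $B^+=B\cap\{x_1>0\}$ it is the Green function with pole $a$. Let $\omega$ be the harmonic measure of $B^+$ at $a$, and let $\Sigma$ be the flat part of $\partial B^+$.

The measure $\Delta U$ consists of two unit masses and two layers on the hemispheres, each of mass $1-\omega(\Sigma)$. It has no mass on $\Sigma$. Hence
$$|\Delta U|(\R^n)=4-2\omega(\Sigma).$$
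Green's formula for the function $|x|^2$ gives
$$n\int_B|U|\,dx=2n\int_{B^+}U\,dx=1-\omega(\Sigma)+\int_\Sigma|y|^2\,d\omega-z^2 .$$
Therefore
\begin{equation}\label{gain}
4n\int_B|U|\,dx-|\Delta U|(\R^n)=2\int_\Sigma(2|y|^2-1)\,d\omega-4z^2 .
\end{equation}
If this is positive, the proposition follows by shrinking and mollifying $U$.

On $\Sigma$ the density of $\omega$ is
$$\partial_1U(y)=\frac{2z}{s_n}\Bigl[(z^2+|y|^2)^{-n/2}-(1+z^2|y|^2)^{-n/2}\Bigr].$$
We use polar coordinates and substitute $|y|=1/t$ in the first term. Then \eqref{gain} is positive if and only if
\begin{equation}\label{need}
J_1-J_2>\frac{z\,s_n}{s_{n-1}},
\end{equation}
where
$$J_1=\int_1^\infty\Bigl(\frac2{t^2}-1\Bigr)(1+z^2t^2)^{-n/2}\,dt,\qquad J_2=\int_0^1\frac{(2r^2-1)r^{n-2}}{(1+z^2r^2)^{n/2}}\,dr .$$
Choose $z^2=2b/n$ with $b=4/5$. We estimate the three terms for $n\ge100$.

\emph{The right-hand side.} By the logarithmic convexity of $\Gamma$,
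\begin{equation}\label{gamma}
\Gamma\Bigl(\frac n2\Bigr)\ge\sqrt{\frac{n-2}2}\;\Gamma\Bigl(\frac{n-1}2\Bigr).
\end{equation}
Thus
$$\frac{z\,s_n}{s_{n-1}}=z\sqrt\pi\,\frac{\Gamma(\frac{n-1}2)}{\Gamma(\frac n2)}\le\sqrt{\frac{4\pi b}{n(n-2)}}<\frac{3.21}n .$$

\emph{The integral $J_2$.} We have $2r^2-1\le r^4$. The function $r^2(1+z^2r^2)^{-n/2}$ is increasing on $[0,1]$, because $nz^2<2$. Hence
$$J_2\le\frac{(1+z^2)^{-n/2}}{n+1}\le\frac{1.016^{-50}}n<\frac{0.46}n .$$

\emph{The integral $J_1$.} We compare it with
$$J_\infty=\int_1^\infty\Bigl(\frac2{t^2}-1\Bigr)e^{-bt^2}\,dt=2e^{-b}-(4b+1)\int_1^\infty e^{-bt^2}\,dt .$$
Six terms of the alternating series give $\int_0^1e^{-bt^2}dt>0.78678$, while $\int_0^\infty e^{-bt^2}dt<0.99084$ and $2e^{-b}>0.8986$. So $J_\infty>0.041$.

Since $(1+z^2t^2)^{-n/2}\ge e^{-bt^2}$ and $1-2/t^2\le t^2/8$, we obtain from the beta integral and \eqref{gamma} that
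\begin{align*}
J_\infty-J_1&\le\frac18\int_0^\infty t^2\Bigl[(1+z^2t^2)^{-n/2}-e^{-bt^2}\Bigr]dt\\
&=\frac{\sqrt\pi}{32\,b^{3/2}}\Bigl[\Bigl(\frac n2\Bigr)^{3/2}\frac{\Gamma(\frac{n-3}2)}{\Gamma(\frac n2)}-1\Bigr]\\
&\le\frac{\sqrt\pi}{32\,b^{3/2}}\Bigl[\frac1{(1-3/n)\sqrt{1-2/n}}-1\Bigr].
\end{align*}
The last bracket is a convex function of $1/n$ which vanishes at $0$ and is less than $0.042$ at $1/100$. It is therefore at most $4.2/n$, and $J_\infty-J_1<0.33/n$.

Altogether,
$$J_1-J_2-\frac{z\,s_n}{s_{n-1}}>0.041-\frac4n>0 ,$$
which is \eqref{need}.
\end{proof}

\begin{thm}\label{hundred}
For every $n\ge100$ there is $p_n>1$ such that all the conclusions of Theorem \ref{main} hold for $1<p<p_n$.
\end{thm}

\begin{proof}
Using a fixed test function in \eqref{ray}, we see that
$$\limsup_{p\to1}\Lambda_p(B)\le\Lambda_1(B)<4n .$$
If some first eigenfunction had constant $v_1$ along a sequence $p\to1$, a subsequence would satisfy the assumptions of Lemma \ref{large} with $c=0$ and $L<4$. This is impossible, so Proposition \ref{alt} applies for all $p$ close to $1$.
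\end{proof}

\begin{remark}\label{pone}
Let $0\le\phi\in C_0^\infty(B)$. Since $\phi\le G\bigl((\Delta\phi)^-\bigr)$, $G1\le1/(2n)$ and $\Delta\phi$ has mean zero,
$$\|\phi\|_1\le\frac1{2n}\|(\Delta\phi)^-\|_1=\frac1{4n}\|\Delta\phi\|_1 .$$
By approximation, this holds for every non-negative integrable function supported in $\overline B$ whose Laplacian in $\R^n$ is a measure. By Proposition \ref{dipole}, no such function is extremal for $p=1$ when $n\ge100$. Thus the positivity proved for the disc in \cite{PRT15} does not extend to all dimensions.
\end{remark}

\end{document}
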